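# Multi-Dimensional Stable Roommates on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Euclidean $d$-Dimensional Stable Roommates problem, $n$ points are to be split into groups of size $d$, and each point wants to minimize the sum of its distances to its group. The split is *stable* if no $d$ points would all gain by forming a group of their own. Chen and Roy (ESA 2022) proved that deciding whether a stable split exists is NP-complete in the plane for every fixed $d\ge3$. They conjectured that the problem is solvable in polynomial time on the line. We determine its complexity on the line for every fixed $d$. For $d=3$, a stable split always exists and can be found in polynomial time. For every fixed $d\ge4$, the problem can be solved in time $n^{O(\log n)}$, and this is optimal under the Exponential Time Hypothesis. Thus the conjecture is true for $d=3$ and, unless FPT = W[1], false for every $d\ge 4$.

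## 1 Introduction

An instance of Euclidean $d$-Dimensional Stable Roommates (Euclid-$d$-SR) is a set of agents, each located at a point of a Euclidean space. A *coalition* is a set of $d$ agents, and its cost to a member is the sum of her distances to the other members. A *matching* partitions the agents into coalitions. It is *stable* if there is no coalition in which every member has a strictly smaller cost than in the matching.

For $d=2$, repeatedly pairing two closest agents gives a stable matching. For $d=3$, Arkin et al. [1] found a planar instance without one. Chen and Roy [4] then proved that Euclid-$d$-SR is NP-complete in the plane for every fixed $d\ge3$. Their reduction draws a planar graph and so needs both dimensions. They asked what happens on the line, and conjectured that the problem becomes polynomial-time solvable there.

**Our contribution.** We answer this question for all fixed $d\geq 3$. Throughout, $n$ is the number of agents, and running times omit a factor polynomial in the bit length of the coordinates.

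**Theorem 1.** *Let all agents lie on a line.*

1. *For $d=3$, every instance has a stable matching, and one can be found in polynomial time.*
2. *For every $d\ge4$, some instances have no stable matching. In time $n^{O(d^3\log n)}$ one can find a stable matching or decide that there is none.*
3. *For every fixed $d\ge4$, Euclid-$d$-SR has no $n^{o(\log n)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails, and no polynomial-time algorithm unless FPT = W[1]. This holds even if the positions are distinct integers of absolute value $O(n)$.*

Part 3 extends the intractability found by Chen and Roy from the plane to the line, and part 1 shows that $d\geq4$ is the exact range for such an extension. By part 2, their NP-hardness cannot be extended to the line for any fixed $d$, unless all of NP has quasi-polynomial algorithms.

The logarithm in the exponent counts length scales. In a stable matching, a cut of the line is crossed by only a bounded number of coalitions of each scale, which leads to the algorithm. For $d\ge4$, each scale can carry its own message of $\Theta(\log n)$ bits along the line, which leads to the lower bound.

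**Related work.** Stable matching into triples is NP-complete for general preferences [15]. It remains so for additive [9], binary additive [14] and metric [5] preferences.

If only intervals of a line may form coalitions, a core-stable partition always exists; see Greenberg and Weber [8] and Demange [6], and Igarashi and Elkind [10] for algorithmic aspects. Our coalitions need not be intervals, so these results do not apply directly. The recursion in Section 3 does, however, adapt Demange's method of guarantee levels.

Caragiannis, Micha and Shah [3] study a clustering model in which group sizes may vary. On the line, they show that the core is nonempty if agents evaluate the maximum distance, and can be empty if they evaluate the average distance. Their counterexample for the average distance in general metrics uses two large groups and a single agent, and our Example 3 follows that pattern. For the maximum distance, the core can be empty in the plane [2].

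Kisfaludi-Bak [12] proved matching $n^{\Theta(\log n)}$ bounds for Independent Set on disk graphs in the hyperbolic plane. Viewing position and scale as hyperbolic coordinates guided our approach, although we use none of his results. From Chen and Roy [4] we take the idea of forcing a chain of coalitions by attaching a no-instance to its end. Encoding constraints by chains of inequalities is familiar from Grid Tiling with $\le$ [13].

**Paper outline.** Section 2 fixes notation and presents the gadget that forces our chains. Section 3 proves part 1 of Theorem 1. Sections 4 and 5 give the algorithm and the lower bound for $d\ge4$. Section 6 lists open questions.

## 2 Preliminaries

Let $[t]=\{1,\dots,t\}$. We identify agents with their positions and write $\delta(x,S)=\sum_{y\in S}|x-y|$. For a matching $\Pi$, the coalition containing $x$ is $\Pi(x)$, its other members are the *partners* of $x$, and the *cost* of $x$ is $\delta(x,\Pi(x))$. A coalition $S$ *blocks* $\Pi$ if $\delta(x,S)<\delta(x,\Pi(x))$ for all $x\in S$.

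> **Euclid-$d$-SR on the line**
> **Input:** A set $V$ of $n$ agents with rational positions, where $d$ divides $n$.
> **Question:** Is there a matching that no coalition blocks?

ETH [11] implies that 3-SAT with $\nu$ variables cannot be solved in time $2^{o(\nu)}$. We also use that Clique, parameterized by the size of the clique, is W[1]-hard [7].

An agent is *settled* if she belongs to no blocking coalition. We use the following immediate facts without further mention.

**Observation 2.**

1. *Every subfamily of a stable matching is a stable matching of the agents it covers.*
2. *Suppose some coalitions are known to lie in a stable matching $\Pi$, and call the agents outside them* available. *If a coalition of available agents is the unique best such coalition for each of its members, then it lies in $\Pi$.*
3. *If every coalition that an agent strictly prefers to her own contains a settled agent, then she is settled.*

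**Example 3.** Let $d\ge4$. Place a group $A$ of $d-1$ agents at $0$, a group $F$ of $d-1$ agents at $2$, an agent $b$ at $5$, and one agent very far away. Let $S$ be the coalition of a matching that avoids the far agent. Every agent of $A\cup F\cup\{b\}$ outside $S$ has a huge cost.

- If $S=F\cup\{b\}$, then $F\cup\{a\}$ blocks for any $a\in A$.
- If $S=F\cup\{a\}$ with $a\in A$, then $A\cup\{b\}$ blocks, since $5<2(d-1)$.
- Otherwise $F\cup\{b\}$ blocks, since members of $F$ have cost at least $4$ and $b$ has cost more than $3(d-1)$.

Hence no stable matching exists.

We describe gadgets by *nominal* positions, which several agents may share. Suppose that all nominal positions lie in $\frac1Q\mathbb Z$, and that the true positions are distinct and within $\frac1{5dQ}$ of the nominal ones. Then every strict inequality between two nominal costs also holds for the true costs. In gadgets, numerical distances and costs are nominal unless stated otherwise. Preferences always refer to the true positions.

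**Example 4 (anchor).** Let $d\ge4$ and $\rho>0$. Put
$$\theta=\Big(1+\frac1d\Big)\rho,\qquad R=\Big(1+\frac2d\Big)\rho,\qquad x^*=\frac{4R}{3(d-1)},\qquad D^*=R-x^*.$$
Then $x^*<D^*<\theta<R<2\rho$. The anchor consists of the following $3d$ agents.

| agents | $A$ | $b$ | $F^*$ | $A^*$ | $Y^*$ |
|---|---|---|---|---|---|
| number | $d-1$ | $1$ | $d-1$ | $d-1$ | $2$ |
| nominal position | $0$ | $\theta$ | $\theta+D^*$ | $\theta+R$ | $\theta+3R$ |

All other agents of the instance have nominal positions at most $-\rho$. Let $a^*$ be the leftmost member of $A^*$. The *anchor coalitions* are $A\cup\{b\}$, $F^*\cup\{a^*\}$ and $(A^*\setminus\{a^*\})\cup Y^*$.

**Lemma 5.** *Every stable matching $\Pi$ of an instance as in Example 4 contains the anchor coalitions.*

*Proof.* Suppose that $\Pi$ contains no coalition $F^*\cup\{\alpha\}$ with $\alpha\in A^*$. Then all members of $F^*$ have cost more than $x^*$. Since $F^*\cup\{\alpha\}$ does not block, each $\alpha\in A^*$ has cost at most $(d-1)x^*=4R/3$. This forces $\Pi(\alpha)\subseteq A^*\cup F^*\cup\{b\}$. That set has only $2d-1$ agents, so $A^*\cup\{z\}\in\Pi$ for some $z\in F^*\cup\{b\}$. Now every member of $F^*$ has cost more than $D^*$, and $F^*\cup\{b\}$ is the unique best coalition of $b$. So it blocks, a contradiction.

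Thus $F^*\cup\{\alpha\}\in\Pi$ for some $\alpha\in A^*$. Every other member of $A^*$ has two partners outside $A^*\cup F^*$, and hence cost at least $2R$. It follows that $\alpha=a^*$, as otherwise $F^*\cup\{a^*\}$ blocks.

All members of $A^*$ have cost more than $R$, and $A^*\cup\{b\}$ does not block. So $b$ has cost at most $(d-1)R$. A partner outside $A\cup A^*$ would give her cost at least $(d-1)\theta+\rho>(d-1)R$. Hence all her partners lie in $A\cup A^*$.

Suppose that $\Pi(b)\ne A\cup\{b\}$. Then $\Pi(b)$ meets both $A$ and $A^*$, so $b$ and her partners in $A$ prefer $A\cup\{b\}$. The other members of $A$ have cost at least $2\rho>\theta$. Thus $A\cup\{b\}$ blocks, a contradiction.

Finally, since $\theta+\rho>R$, the third anchor coalition is the unique best available coalition for each of its members. ∎

## 3 A polynomial-time algorithm for $d=3$

We may assume that the positions are distinct. Indeed, moving the $i$-th agent by $i\varepsilon$, for a small $\varepsilon$ of polynomial bit length, preserves all strict inequalities between costs. So a stable matching of the perturbed instance is stable in the original one.

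We write a triple as $(a,b,c)$ with $a<b<c$. Its *hull* is $[a,c]$, its *diameter* is $c-a$, and its *gaps* are $p=b-a$ and $q=c-b$. The costs of $a,b,c$ are $2p+q$, $p+q$ and $p+2q$.

**The idea.** A recursion from left to right can eliminate blocking triples that skip only complete triples. To reduce all blocking triples to that kind, we overcharge the middle agent. For $T=(a,b,c)$, define
$$\kappa(a,T)=2p+q,\qquad \kappa(c,T)=p+2q,\qquad \kappa(b,T)=p+q+\min\{p,q\}.$$
Thus the middle agent is charged the smaller of the costs of the two ends.

In this section a matching may be partial. Put $u(x)=\kappa(x,\Pi(x))$, and $u(x)=\infty$ if $x$ is unmatched. A triple $S$ is *tempting* if $\delta(x,S)<u(x)$ for all $x\in S$. A matching without tempting triples leaves at most two agents unmatched, hence none, and it is stable. We call $\Pi$ *locally stable* if no tempting triple lies in the hull of a triple of $\Pi$.

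### 3.1 The structure of tempting triples

**Lemma 6.** *Let $\Pi$ be locally stable, and let $T\in\Pi$ have middle agent $m$.*

1. *If $x$ lies strictly between $m$ and an end $e$ of $T$, then $u(x)\le\delta(x,T\setminus\{e\})$.*
2. *If $x=m$, or $x$ lies strictly between $m$ and an end $e$ of $T$, then $u(x)\le u(e)$.*
3. *For every $x$ in the hull of $T$ and every $y\in T$, we have $u(x)\le u(y)+2|x-y|$.*

*Proof.* Replacing $e$ by $x$ lowers the costs of the other two members, and the new triple is not tempting. This gives (1). Statement (2) follows from (1) and the definition of $\kappa$. For $x\notin T$, statement (3) follows from (1) and the triangle inequality. For $x=m$ it follows from (2). For an end $x$ we have $u(x)=\delta(x,T)\le\delta(y,T)+|x-y|$. ∎

**Lemma 7.** *Let $\Pi$ be locally stable, and let $S=(a,b,c)$ be a tempting triple of minimum diameter. Then:*

1. *the agents in each of the open intervals $(a,b)$ and $(b,c)$ form a union of triples of $\Pi$;*
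2. *$\kappa(x,S)<u(x)$ for all $x\in S$.*

*Proof.* (1) By symmetry it suffices to consider an agent $z\in(b,c)$. The triple $(a,b,z)$ has a smaller diameter than $S$ and is better than $S$ for $a$ and $b$. Therefore
$$u(z)\le 2z-a-b\qquad\text{for every agent } z\in(b,c).\tag{1}$$
In particular $z$ is matched, say in $T=(t_1,t_2,t_3)$ with gaps $p$ and $q$. We have $u(c)>2c-a-b\ge u(z)+2(c-z)$. By Lemma 6(3), $c$ is outside the hull of $T$, so $t_3\in(b,c)$.

Suppose for a contradiction that $t_1\le b$. Inequality (1) for $t_3$ gives $t_1+t_2\ge a+b$, and so $t_2>a$. We use two observations.

- If $q\le p$ and $c-t_3<p$, then $(t_2,t_3,c)$ is tempting. Indeed, it is better than $S$ for $c$, and it costs both $t_2$ and $t_3$ less than $p+2q=u(t_2)=u(t_3)$.
- Likewise, if $t_1>a$, $p\le q$ and $t_1-a<q$, then $(a,t_1,t_2)$ is tempting.

Both triples have a smaller diameter than $S$, so neither set of conditions can hold.

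*Case 1: $t_1>a$.* As $b$ lies in the hull of $T$, Lemma 6(2) gives
$$c-a<u(b)\le\max\{u(t_1),u(t_3)\}=p+q+\max\{p,q\}.$$
Hence $(t_1-a)+(c-t_3)<\max\{p,q\}$. So one of the two sets of conditions holds, a contradiction.

*Case 2: $t_1\le a$.* Then $t_2\ge b$. If $t_2=b$, then $t_1=a$ and $u(a)<\delta(a,S)$, which is impossible. So $t_2\in(b,c)$, and (1) gives $u(t_2)\le2t_2-a-b<2p$. This implies $q<p$. By Lemma 6(1),
$$c-a<u(b)\le t_2+t_3-2b,$$
so $c-t_3<t_2-b<p$. The first set of conditions holds, a contradiction.

(2) Only $x=b$ needs an argument. Suppose that $u(b)\le\kappa(b,S)$. Then $b$ is matched and $u(b)<\min\{u(a),u(c)\}$. By (1), $b$ has no partner in $(a,c)$.

If $b$ is the middle agent of $\Pi(b)$, then both gaps of $\Pi(b)$ are at least those of $S$. Since $\Pi(b)\ne S$, this gives $u(b)>\kappa(b,S)$. If $b$ is the right end of $\Pi(b)$, then Lemma 6(2) gives $u(a)\le u(b)$. If $b$ is the left end, it gives $u(c)\le u(b)$. Each case is a contradiction. ∎

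### 3.2 The algorithm and its correctness

We process the agents from left to right. Each agent $c$ receives a *guarantee* $g(c)$ and, if $g(c)<\infty$, a triple $T(c)$ with right end $c$.

An interval is *resolved* if its agents can be partitioned into triples of the form $T(z)$. Such a partition is unique and can be found greedily, since the rightmost agent $z$ must be covered by $T(z)$. A triple $S=(a,b,c)$ is *eligible* if the following three conditions hold.

- **(E1)** The intervals $(a,b)$ and $(b,c)$ are resolved. Let $\Pi_S$ consist of $S$ and the triples of the two partitions.
- **(E2)** $\kappa(a,S)\le g(a)$ and $\kappa(b,S)\le g(b)$.
- **(E3)** No triple inside $[a,c]$ is tempting for $\Pi_S$.

Let $T(c)$ be an eligible triple with right end $c$ that minimizes the cost of $c$, and let $g(c)$ be this cost. If there is no such triple, put $g(c)=\infty$. This takes $O(n^6)$ arithmetic operations in total.

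We then build $\Pi$ from right to left. Let $c$ be the rightmost agent not yet considered. If $g(c)=\infty$, leave $c$ unmatched. Otherwise add $\Pi_{T(c)}$ to $\Pi$ and continue to the left of the hull of $T(c)$.

*Proof of Theorem 1(1).* Every triple of $\Pi$ has the form $T(z)$, so $u(x)\le g(x)$ for all agents $x$. By (E3), $\Pi$ is locally stable.

Suppose that a tempting triple exists, and let $S=(a,b,c)$ be one of minimum diameter. By Lemma 7, $S$ satisfies (E1) and (E2), and passing from $\Pi$ to $\Pi_S$ increases no value $u(x)$ in $[a,c]$. So a triple inside $[a,c]$ that is tempting for $\Pi_S$ is also tempting for $\Pi$. By minimality, its ends are $a$ and $c$. But the costs of $a$ and $c$ sum to $3(c-a)$ in every such triple, so they cannot both prefer it to $S$.

Hence (E3) holds and $S$ is eligible. This gives $g(c)\le\delta(c,S)<u(c)\le g(c)$, a contradiction. ∎

## 4 A quasi-polynomial algorithm for $d\ge4$

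If $d$ agents share a position, then every stable matching has a coalition located entirely there. Removing such a coalition gives an equivalent instance. So we assume that at most $d-1$ agents share a position.

We build a binary tree whose nodes are sets of consecutive agents. The root is $V$. A node with at least two distinct positions is split at a longest gap between consecutive positions. Consequently, a gap that bounds a node is at least as long as every gap inside it.

A *local solution* for a node $I$ is a family of disjoint coalitions of $V$ such that each of them meets $I$, together they cover $I$, and no coalition contained in $I$ blocks. An agent of $I$ is *exposed* if her cost is at least her distance to $V\setminus I$. The *trace* of a local solution is the set of its coalitions that contain an exposed agent. Every coalition of the solution that leaves $I$ belongs to the trace.

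**Lemma 8.** *A local solution has at most $2(d-1)^2\lceil\log_2n\rceil$ exposed agents.*

*Proof.* Suppose there is an agent to the left of $I$. Let $v$ be the nearest one, and let $\gamma$ be her distance to $I$. Then $I\subseteq[v+\gamma,v+n\gamma)$.

For $0\le i<\lceil\log_2n\rceil$, put $r=2^i\gamma$ and cut $[v+r,v+2r)$ into $d-1$ half-open intervals of equal length. Each of them contains at most $d-1$ agents of $I$ with cost at least $r$, because $d$ such agents would block. Hence at most $(d-1)^2\lceil\log_2n\rceil$ agents $x\in I$ have cost at least $x-v$. The right side is symmetric. ∎

*Proof of Theorem 1(2).* Example 3 gives instances without a stable matching. For the algorithm, we compute the traces of all local solutions bottom-up and store one solution per trace. By Lemma 8, each node has $n^{O(d^3\log n)}$ traces. A leaf has fewer than $d$ agents and is handled by enumeration.

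Let $I$ have children $I_1$ and $I_2$, with local solutions $\mu_1,\mu_2$ and traces $\tau_1,\tau_2$. Call the traces *compatible* if:

1. distinct coalitions in $\tau_1\cup\tau_2$ are disjoint;
2. every coalition of $\tau_1$ that meets $I_2$ lies in $\tau_2$, and vice versa;
3. no blocking coalition meets both children and consists of agents exposed in their respective children.

These conditions depend only on the traces. Conditions 1 and 2 imply that the coalitions of $\mu_1\cup\mu_2$ are disjoint, because a coalition outside a trace lies inside its child. If a blocking coalition inside $I$ meets both children, then each member's cost exceeds her distance to the other child, so all members are exposed. Hence compatible traces make $\mu_1\cup\mu_2$ a local solution for $I$.

Conversely, every local solution for $I$ arises in this way from its restrictions to the children. Its trace is determined by $\tau_1$ and $\tau_2$, since an agent exposed in $I$ is exposed in her child. So it suffices to try all pairs of traces. The tree has fewer than $2n$ nodes, and the local solutions for the root are exactly the stable matchings. ∎

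## 5 The lower bound for $d\ge4$

Fix $d\ge4$. All constants in this section may depend on $d$. We reduce from the following problem.

> **Constraint Satisfaction**
> **Input:** $k$ variables with domain $[q]$, and $M$ constraints. Each constraint has a set of variables, its *scope*, and a list of between $1$ and $q$ allowed assignments to the scope.
> **Question:** Is there an assignment to all variables that every constraint allows?

The bound on the list lengths is harmless, since we may enlarge $q$.

**Proposition 9.** *An instance of Constraint Satisfaction can be transformed into an equivalent instance of Euclid-$d$-SR on the line with $n\le2^{O(k)}Mq^3$ agents, in time polynomial in this bound. The positions are distinct integers of absolute value $O(n)$.*

*Proof of Theorem 1(3), assuming Proposition 9.* Take a 3-SAT formula with $\nu$ variables and $O(\nu^3)$ clauses. Split its variables into $k=\lceil\sqrt\nu\rceil$ blocks of size at most $k$. Treat each block as one variable and each clause as a constraint, with $q=2^{3k}$. Then $n=2^{O(\sqrt\nu)}$, so an $n^{o(\log n)}$-time algorithm would decide the formula in time $2^{o(\nu)}$.

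For $k$-Clique in a graph $H$, use $k$ variables ranging over the vertices, with an adjacency constraint for each pair. Then $n\le2^{O(k)}|H|^{O(1)}$, so a polynomial-time algorithm would imply FPT = W[1]. ∎

### 5.1 The construction

**The idea.** We first build a set of integer *sites*. Each site is then replaced by a tiny *selector gadget*, which leaves exactly one agent to be matched outside it. The displacement of that agent from the site encodes a number.

The sites are arranged in *wires*. A wire passes all previously built sites without using their agents, and it enforces a chain of inequalities between displacements. Each wire is finer than the previous one by a constant factor. Two wires per variable suffice, which accounts for the factor $2^{O(k)}$.

**The selector gadget.** A set $Z=\{z_1<\dots<z_t\}$ of integers is *regular* if its largest consecutive difference is less than twice its smallest. It is *skew* if, in addition, the consecutive differences are strictly increasing or strictly decreasing. Sets with $t\le2$ count as skew.

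Put $s=8d^2$. The selector for a regular set $Z$ has an agent $e_i$ at $sz_i$ for each $i\in[t]$. For each $i<t$, it also has a group $C_i$ of $d-1$ agents at $\mu_i-1,\mu_i,\dots,\mu_i+d-3$, where $\mu_i=(e_i+e_{i+1})/2$. The number of its agents is $1$ modulo $d$.

**The wire gadget.** A wire consists of cells $1,\dots,N$, a cap on the left and an anchor on the right. Cell $j$ has a scale $\lambda_j$, a nominal position $h_j$, and a parameter $x_j$. Put $\lambda_0=\lambda_1$ and
$$\rho_j=\Big(13-\frac{12}{d-1}\Big)\lambda_j,\qquad g_j=13\lambda_j+\rho_j,\qquad h_{j+1}=h_j+g_j.$$
Note that $9\lambda_j\le\rho_j<13\lambda_j$. Cell $j$ contains the following agents.

| agents | $F_j$ | $A_j$ | $l_j$ | $m_j$ | $r_j$ |
|---|---|---|---|---|---|
| nominal position | $h_j-x_j$ | $h_j$ | $h_j+5\lambda_j$ | $h_j+7\lambda_j$ | $h_j+13\lambda_j$ |

The *hub* $A_j$ consists of two agents $a_j,a'_j$ and a group $B_j$ of $d-3$ agents. Put $P_j=B_j\cup\{l_j,m_j,r_j\}$. There are two kinds of cells.

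- In an *open* cell, $|F_j|=d-1$ and $G_j=F_j\cup\{a_j\}$.
- In a *closed* cell, $|F_j|=d-2$ and $G_j=F_j\cup\{a_j,a'_j\}$.

Let $c_j=|F_j|\,x_j$ be the cost of $a_j$ in $G_j$. Let $D_j=\rho_{j-1}-x_j$ be the distance from $F_j$ to $r_{j-1}$. The members of $B_j$ have cost $25\lambda_j$ in $P_j$.

The *cap* consists of an agent $r_0$ at $h_1-\rho_0$ and a group $E$ of $d-1$ agents at $h_1-\frac74\rho_0$. Put $P_0=E\cup\{r_0\}$. The anchor is that of Example 4 with $\rho=\rho_N$, translated so that its group $A=:A_{N+1}$ lies at $h_{N+1}$.

Some open cells are *crossings*. In a crossing, $a'_j$ is a previously built site. Cells $1$ and $N$ are crossings. The remaining choices are as follows.

*For $d\ge5$,* all scales are $1$, so $\rho_j=\rho\in[10,13)$ and $g_j=g\in[23,26)$. The crossings are the only open cells, and no two of them are adjacent. Put $x_j=6\rho/13$ in open cells and $x_j=14/(d-2)$ in closed cells.

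*For $d=4$,* all cells are open, $\rho_j=9\lambda_j$ and $g_j=22\lambda_j$. Crossings have scale $58$. Between consecutive crossings lie *runs* of four cells, each with scales $(24,10,22,57)$ or $(24,10,22,58)$. We choose $x_j$ so that $c_j=3x_j=1+\max\{9\lambda_{j-1},5\lambda_j\}$. The possible values are as follows.

| $\lambda_{j-1},\lambda_j$ | 58, 58 | 57, 58 | 58, 24 | 57, 24 | 24, 10 | 10, 22 | 22, 57 | 22, 58 |
|---|---|---|---|---|---|---|---|---|
| $\rho_{j-1}$ | 522 | 513 | 522 | 513 | 216 | 90 | 198 | 198 |
| $c_j$ | 523 | 514 | 523 | 514 | 217 | 111 | 286 | 291 |
| $g_j$ | 1276 | 1276 | 528 | 528 | 220 | 484 | 1254 | 1276 |

For every $d\geq4$, direct substitution gives the following.

- **(W1)** $2x_j<\rho_{j-1}<\min\{g_j,25\lambda_j\}$. In particular, $x_j<D_j$.
- **(W2)** $c_j>\max\{\rho_{j-1},5\lambda_j\}$.
- **(W3)** In an open cell, $D_j<2x_j$, $D_j<\frac23\rho_{j-1}$ and $D_j<7\lambda_{j-1}$.
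- **(W4)** If $d=4$, then $D_j<6\lambda_{j-1}$ and $c_j<\min\{\frac32\rho_{j-1},g_{j-1},g_j\}$.

The *intended coalitions* are the anchor coalitions, $P_0$, and all $P_j$ and $G_j$. For $d=4$ we add, for each run, the coalition of its four agents $a'_j$. The intended coalitions partition all agents other than the $a'_j$ of the crossings.

**The sites of a wire.** The nominal positions have a common denominator $Q$ that depends only on $d$. We multiply them by a large constant multiple $K$ of $Q$, and add integer offsets. Put $\sigma=1+\dots+(d-3)$.

- In a hub, including $A_{N+1}$, the offsets are $-5,0,5,\dots,5(d-3)$. The first belongs to $a_j$, the second to $a'_j$, and the rest to $B_j$.
- The offsets of $l_j$, $m_j$ and $r_j$ are $-2\sigma$, $5-8\sigma$ and $0$.
- In every other group, the offsets are $0,1,2,\dots$; the agents $b$ and $r_0$ have offset $0$.

We take $K$ so large that the convention of Section 2 applies, even if every site is moved by up to $1$.

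There is a constant $\Gamma\in\mathbb N$ such that, for every finite nonempty $W\subseteq\Gamma\mathbb Z$, we can lay out a wire whose crossings have their sites $a'_j$ exactly at the points of $W$. For $d\ge5$, take $\Gamma$ to be a multiple of $2KQg$. For $d=4$, a crossing has length $22K\cdot58$, and a run has length $22K\cdot113$ or $22K\cdot114$. Every large integer is a nonnegative integer combination of $113$ and $114$, so any large multiple of $22K$ works. We also take $\Gamma$ so large that the wire lies within $[\min W-\Gamma,\max W+\Gamma]$.

Write $U(W)$ for the set of sites of this wire that are not in $W$, and $\Pi_U$ for its partition into intended coalitions.

**Assembling the instance.** Let $W_0=\{2dt+i: t\in[M],\ i\in[d]\}$. The point $z_t=2dt+d$ is the *constraint site* of constraint $t$. For $i=1,\dots,2k$, put
$$W_i=\Gamma W_{i-1}\cup U(\Gamma W_{i-1}).$$
We identify each site with its scaled copies, and call the wire added in step $i$ *wire $i$*.

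Each variable $v$ is assigned two wires. Suppose $v$ is in the scope of constraint $t$, and the $u$-th allowed assignment of $t$ gives $v$ the value $\phi$. We put $f_t(u)=\phi$ for the first wire of $v$, and $f_t(u)=q+1-\phi$ for the second. In either wire, the cell with $a'_j=z_t$ is called a *reading cell*. Cell $1$ is never a reading cell, because $\min W_0$ is not a constraint site.

Put $\operatorname{val}(u)=10q(u+2q)^2$ and $\beta_i=90q^3+iq$. Every site $w$ receives a set $Z(w)$, as follows. Here $u$ ranges over the indices of the list of constraint $t$.

| site | set |
|---|---|
| constraint site $z_t$ | $\{\operatorname{val}(u)\}_u$ |
| $a_j$ in a reading cell with $a'_j=z_t$ | $\{-\operatorname{val}(u)-f_t(u)\}_u$ |
| any other $a_j$ of wire $i$ | $\{-\beta_i,\dots,\beta_i\}$ |
| $m_j$ | $[q]$ |
| any other site | $\{0\}$ |

The consecutive differences of $\operatorname{val}$ on $[q]$ lie between $40q^2$ and $60q^2$, and they grow by $20q$ in each step. Hence the sets in the first two rows are skew, and all the sets are regular. For $w\in W_i$, the elements of $Z(w)$ have absolute value at most $\beta_i$.

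Finally, put $\beta=\beta_{2k}$ and $\Lambda=10ds\beta$. Replace each site $w\in W_{2k}$ by the selector for $Z(w)$, translated by $\Lambda w$. The number of agents is divisible by $d$, because $|W_{2k}|$ is.

The set $W_{2k}$ has diameter $L\le2^{O(k)}M$, so $n=O(L\beta)\le2^{O(k)}Mq^3$. The last wire has $\Omega(L)$ cells that are not crossings, and each contains a selector with $\Omega(\beta)$ agents. So $n=\Omega(L\beta)$. After a translation, all positions therefore have absolute value $O(n)$.

### 5.2 The correctness proof

We analyze the two gadgets separately. In a selector, a *near-matching* partitions all agents but one into coalitions. The remaining agent is given infinite cost.

**Lemma 10.** *Consider the selector for a regular set $Z$.*

1. *For each $i$, some stable near-matching leaves out $e_i$.*
2. *If $Z$ is skew, then every stable near-matching leaves out one of the agents $e_i$.*

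*Proof.* Put $\gamma_j=(e_{j+1}-e_j)/2\ge4d^2$. A member of $C_j$ has cost at most $\gamma_j+d^2$ in both $C_j\cup\{e_j\}$ and $C_j\cup\{e_{j+1}\}$. With two partners outside $C_j$, her cost is at least $2\gamma_j-2d$, which is larger.

(1) Match $C_j$ with $e_j$ for $j<i$, and with $e_{j+1}$ for $j\ge i$. A blocking coalition that meets $C_j$ must contain all of $C_j$. But the agent at $\mu_j$ already has a best coalition. So a blocking coalition consists of agents $e_j$ only, and each of them pays at least $2(d-1)\min_j\gamma_j$ in it. By regularity, this is at least $(d-1)(\max_j\gamma_j+d)$, which bounds the present cost of every matched $e_j$. So no coalition blocks.

(2) Suppose that a member of $C_j$ is left out. Assume that the differences increase; the other case is symmetric. Then $C_j\cup\{e_{j+1}\}$ is the unique best coalition of $e_{j+1}$. Every matched member of $C_j$ has two partners outside $C_j$. Hence this coalition blocks. ∎

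Now consider one wire, with $U=U(W)$. Place one agent at $w+\xi(w)$ for each site $w\in U\cup W$. We assume that $|\xi(w)|\le\frac1{10d}$, and that $\xi$ vanishes on $U$ except at the sites $a_j$ and $m_j$. Such displacements preserve all strict inequalities between the integer costs of the undisplaced sites. Put
$$y_j=\xi(a_j)+\xi(a'_j)\quad(j\in[N]),\qquad y_{N+1}=0.$$

**Observation 11.**

1. *The coalition $G_j$ is the unique best coalition of each member of $F_j$. The intended coalitions are also best for $m_j$ and for the members of $E$ and $F^*$.*
2. *For $j\in[N]$, the true costs satisfy*
$$\delta(l_j,P_j)-\delta(l_j,A_j)=y_j+\xi(m_j),\qquad \delta(r_j,A_{j+1})-\delta(r_j,P_j)=\xi(m_j)+y_{j+1}.$$

*Proof.* For (1), each of these agents is matched to her $d-1$ nearest neighbors. For $F_j$ this uses $x_j<D_j$. The nearest neighbors of $m_j$ are $l_j$, $r_j$ and $B_j$, at distances $2\lambda_j$, $6\lambda_j$ and $7\lambda_j$. Everyone to the right of $r_j$ is at distance more than $6\lambda_j+\rho_j/2$ from $m_j$.

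For (2), write $\Sigma X$ for the sum of the positions in $X$. The two differences equal
$$a_j+a'_j+m_j+r_j-4l_j\qquad\text{and}\qquad\Sigma A_{j+1}+\Sigma B_j+l_j+m_j-2(d-1)r_j.$$
In both expressions the nominal positions cancel, and so do the offsets. Only the displacements remain. ∎

The next two lemmas show that the wire enforces exactly the chain
$$y_1\le-\xi(m_1)\le y_2\le-\xi(m_2)\le\dots\le y_N\le-\xi(m_N)\le0.\tag{2}$$

**Lemma 12.** *If (2) holds and $\Pi_W$ is a stable matching of $W$, then $\Pi_U\cup\Pi_W$ is stable.*

*Proof.* It suffices to show that all agents of $U$ are settled. By Observation 11(1), this holds for all $F_j$, all $m_j$, $E$ and $F^*$. We discard settled agents as we go.

Now $r_0$ and $b$ have best possible coalitions, so they are settled. The best remaining coalition of $l_j$ is $A_j\cup\{l_j\}$. By (2) and Observation 11(2), she does not prefer it to $P_j$. Once the $l_j$ are discarded, the same argument applies to $r_j$ and $A_{j+1}\cup\{r_j\}$.

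Every remaining agent outside $A_{N+1}$ is at distance more than $\theta$ from it, so its members are settled. Every remaining agent outside $A^*$ is at distance at least $2R$ from it, so $a^*$ is settled. The members of the third anchor coalition then have their best remaining coalition. Only the hubs $A_1,\dots,A_N$ are left.

*Case $d\ge5$.* Suppose that a blocking coalition $S$ contains a member of $B_j$, or a member of a closed hub $A_j$. This agent has cost at most $25<2g$. Hence $S=A_j\cup\{z\}$ with $z$ in an adjacent hub. Agent $z$ pays $(d-1)g$ in $S$, which exceeds the cost of every hub agent in $U$. So $z\in W$, and cell $j$ is closed because crossings are not adjacent. But then $a_j$ pays $g>14=c_j$ in $S$, a contradiction.

What remains are the agents $a_j$ and $a'_j$ of open cells. In a coalition of these, $a_j$ pays at least $(d-2)g>(d-1)x_j=c_j$. So $a_j$ is settled too.

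*Case $d=4$.* Each $a_j$ is settled, since $c_j<\min\{g_{j-1},g_j\}$. The single member of $B_j$ now needs two partners from other hubs, which cost her at least $44\min\{\lambda_{j-1},\lambda_j\}$. This exceeds $25\lambda_j$ unless cell $j$ is the third or fourth of a run.

Consider a run. Let $w_1,\dots,w_4$ be its agents $a'_j$, and let $p_3,p_4$ be the members of $B_j$ in its last two cells. In units of $22$, the distances between consecutive hubs of the run are $24$, $10$ and $22$. All other hubs are at distance at least $57$ from the run. We settle the agents in the following order.

1. Agent $p_3$ would pay at least $22(10+22)>25\cdot22$.
2. Agent $w_2$ has her best remaining coalition, since $w_4$ lies to the left of $p_4$.
3. Agent $p_4$ would pay at least $22(22+56)>25\cdot58$.
4. Agents $w_1,w_3,w_4$ cannot improve among the agents $a'_j$, since $24+10+22<57$. ∎

**Lemma 13.** *If $\Pi$ is a stable matching of $U\cup W$, then $\Pi_U\subseteq\Pi$ and (2) holds.*

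*Proof.* By Lemma 5, $\Pi$ contains the anchor coalitions. We treat the cells in the order $j=N,\dots,1$. The induction hypothesis is that $P_i,G_i\in\Pi$ for all $i>j$, and that every member of $A_{j+1}$ has cost more than $\rho_j$. For $j=N$ it holds because $\theta>\rho_N$. The only available agents to the right of $r_j$ are the agents $a'_i$ of open cells $i>j$.

*Step 1: $P_j\in\Pi$.* Since $A_{j+1}\cup\{r_j\}$ does not block, the true costs satisfy
$$\delta(r_j,\Pi(r_j))\le\delta(r_j,A_{j+1}).\tag{3}$$
The right side is nominally $(13(d-1)-12)\lambda_j$. So the partners of $r_j$ must save at least $12\lambda_j$ in total, compared with a distance of $13\lambda_j$ each.

Only three available agents can give a saving. Agent $m_j$ saves $7\lambda_j$ and $l_j$ saves $5\lambda_j$. If $w=a'_{j+1}$ is available, she saves $\frac{12}{d-1}\lambda_j\le4\lambda_j$. Any later $a'_i$ is at distance more than $2\rho_j\ge18\lambda_j$, by (W1). Hence $l_j,m_j\in\Pi(r_j)$.

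If $w\notin\Pi(r_j)$, then the other $d-3$ partners lie in $A_j$. Without displacements, $B_j$ gives equality in (3), and every other choice violates (3). So $\Pi(r_j)=P_j$.

Suppose instead that $w\in\Pi(r_j)$. The other $d-4$ partners lie in $A_j$. This is vacuous for $d=4$. For $d\ge5$ it holds because both $x_j$ and $18-13$ exceed $\frac{12}{d-1}$. Then $l_j$ has cost $(5(d-4)+18)\lambda_j+\rho_j>5(d-1)\lambda_j$. As $A_j\cup\{l_j\}$ does not block, some $\alpha\in A_j$ has cost at most $5\lambda_j$. Clearly $\alpha\notin\Pi(r_j)$.

If $d\ge5$, only three members of $A_j$ lie outside $\Pi(r_j)$. So $\alpha$ has cost at least $(d-3)x_j>5$, a contradiction.

If $d=4$, then $F_j\cup\{r_{j-1}\}$ is the unique best coalition of $r_{j-1}$, by (W4). Since it does not block, some member of $F_j$ has cost at most $D_j$. As $D_j<2x_j$, this implies that $F_j\cup\{z\}\in\Pi$ for some $z\in A_j\cup\{r_{j-1}\}$. The cost of $\alpha$ is less than $c_j$, so $\alpha\ne z$.

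Every partner of $\alpha$ outside $A_j$ is therefore at distance at least $\rho_{j-1}>c_j/2$, and so there is only one. Thus $\Pi(\alpha)=A_j\cup\{z'\}$ for some $z'$, which forces $z=r_{j-1}$. But then $z'$ is at distance at least $\min\{\rho_{j-1}+6\lambda_{j-1},g_j\}>c_j$, a contradiction.

*Step 2: $G_j\in\Pi$.* The available members of $A_j$ are now $a_j$ and $a'_j$. All available agents outside $F_j\cup A_j$ are at distance at least $\rho_{j-1}>2x_j$ from $A_j$. If the cell is closed, then $G_j$ is the unique best available coalition for all its members, and we are done.

Let the cell be open, and suppose that $G_j\notin\Pi$. By Observation 11(1), $a_j$ has cost at most $(d-1)x_j$, as otherwise $G_j$ blocks. A partner outside $F_j\cup\{a'_j\}$ would make her cost larger than that. Hence
$$\Pi(a_j)=\{a_j,a'_j\}\cup(F_j\setminus\{f\})\quad\text{for some }f\in F_j.$$

We claim that $F_j\cup\{r_{j-1}\}$ blocks. The members of $F_j\setminus\{f\}$ have cost $2x_j>D_j$, and $f$ has cost at least $(d-1)D_j$. It remains to show that $r_{j-1}$ has cost more than $(d-1)D_j$.

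For $j=1$, all her possible partners other than $f$ are at distance at least $\frac34\rho_0>D_1$. For $j>1$, her possible partners are $f$ at distance $D_j$, agent $m_{j-1}$ at distance $6\lambda_{j-1}$, and agents at distance at least $8\lambda_{j-1}$. She has at least one partner of the last kind, and $D_j<7\lambda_{j-1}$. So in both cases her cost exceeds $(d-1)D_j$. This proves the claim, a contradiction.

*Step 3: the inequalities.* The members of $B_j$ have cost $25\lambda_j$, and the members of $A_j\cap G_j$ have cost $c_j$. In an open cell, $a'_j$ has cost at least $(d-1)\rho_{j-1}>c_j$. By (W1) and (W2), all members of $A_j$ thus have cost more than $\max\{\rho_{j-1},5\lambda_j\}$.

This gives the induction hypothesis for $j-1$. It also shows that $l_j$ cannot prefer $A_j\cup\{l_j\}$ to $P_j$. Together with (3) and Observation 11(2), we obtain $y_j\le-\xi(m_j)\le y_{j+1}$.

After the induction, $P_0$ is the unique best available coalition for each of its members. For $d=4$, the same is then true of the four agents $a'_j$ of each run. Hence $\Pi_U\subseteq\Pi$. ∎

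*Proof of Proposition 9.* The size bounds were shown in Section 5.1. Each selector has diameter at most $2s\beta$, and distinct selectors are more than $2(d-1)s\beta$ apart. So every agent prefers any coalition inside her selector to any coalition that leaves it.

An agent at $\Lambda w+s\zeta$ in the selector of site $w$ is said to have *value* $\zeta$. After dividing all positions by $\Lambda$, her displacement from $w$ is at most $\frac1{10d}$. So if we choose one *representative* from each selector, Lemmas 12 and 13 apply to every wire after rescaling. Since (2) is homogeneous, we may read $\xi$ there as the value of the representative.

*Suppose that a satisfying assignment exists.* At each $z_t$, choose the value $\operatorname{val}(u_t)$, where $u_t$ is the index of the allowed assignment that it uses. Then treat the wires in order. For a wire of variable $v$, let $\phi$ be the value of $v$ if this is its first wire, and $q+1$ minus that value otherwise. Choose
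$$\xi(m_j)=\phi,\qquad \xi(a_j)=-\phi-\xi(a'_j).$$
These numbers belong to the prescribed sets, and (2) holds.

The representatives of $W_0$ have a stable matching into their $M$ groups of $d$ consecutive sites. By Lemma 12, applied $2k$ times, all representatives together have a stable matching. Add the near-matchings from Lemma 10(1). A blocking coalition containing a non-representative would lie inside her selector, which that lemma rules out. So the resulting matching is stable.

*Conversely, let $\Pi$ be a stable matching.* In each selector, the number of agents whose coalitions leave the selector is $1$ modulo $d$. It is also less than $d$, since any $d$ such agents would block. So there is exactly one, and we take her as the representative. Then $\Pi$ induces a stable near-matching in each selector and a stable matching of the representatives.

Applying Lemma 13 to wires $2k,\dots,1$ in turn shows that (2) holds in every wire. By Lemma 10(2), the representative of $z_t$ has value $\operatorname{val}(u_t)$ for some index $u_t$. In a reading cell with $a'_j=z_t$, the same lemma gives
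$$y_j=\operatorname{val}(u_t)-\operatorname{val}(u)-f_t(u)\quad\text{for some index }u.$$
Here $j\ge2$, and every agent in the selector of $m_{j-1}$ has value at most $q$. So (2) gives $-q\le y_j\le0$. Distinct values of $\operatorname{val}$ differ by more than $q$, and therefore $u=u_t$ and $y_j=-f_t(u_t)$.

Fix a variable $v$, and consider the constraints whose scope contains $v$, from left to right. By (2) for the first wire of $v$, the values that the chosen assignments $u_t$ give to $v$ are non-increasing. By (2) for the second wire, they are non-decreasing. So they all agree. The chosen assignments thus combine into a satisfying assignment. ∎

## 6 Conclusion and Outlook

Together with the results of Arkin et al. [1] and of Chen and Roy [4], Theorem 1 classifies Euclid-$d$-SR for every fixed $d\ge2$ and every dimension.

| | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| line | always solvable [1] | always solvable | $n^{\Theta(\log n)}$, tight under ETH |
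| dimension at least 2 | always solvable [1] | NP-hard [4] | NP-hard [4] |

We have not optimized the factor $d^3$ in the exponent of our algorithm. We also leave open whether the problem on the line is NP-hard when $d$ is part of the input. Finally, our wires rely on comparisons between nearly equal costs. It would be interesting to know whether the lower bound survives when every member of a blocking coalition must gain a fixed factor $1+\varepsilon$.
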